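# Existence, Uniqueness and Critical Angle of Oblique Half-Solitons in Spinor Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when a two-component condensate supports an oblique half-soliton, for any coupling $0<|\alpha_2|<\alpha_1$, and prove that it is unique. For the attractive coupling of exciton-polaritons we classify all straight oblique solitons. Half-solitons then fill a cone strictly narrower than the Mach cone, with an angle that we obtain in closed form.

*Introduction.* A condensate of exciton-polaritons has two circularly polarized components. Particles of equal spin repel with a strength $\alpha_1$, while the coupling $\alpha_2$ between opposite spins is weaker and usually attractive. A supersonic flow can carry stationary oblique dark solitons [1], whose snake instability becomes merely convective at high speed [2]. Flayac, Solnyshkov and Malpuech [3] predicted oblique dark half-solitons (ODHS), in which the notch lies mainly in one component. They computed the profile numerically and, for small $\alpha_2$, approximated it by a scalar soliton with a renormalized interaction. An observation followed [4], although it was later argued that linear interference gives similar patterns [5].

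The coupled equations are not integrable in general, and the theory has relied on limits and numerics. For $\alpha_2>0$, dark-antidark solitons have been studied numerically [6], at small amplitude [7], and as "magnetic solitons" in the limit $\alpha_2\to\alpha_1$ [8]. For $\alpha_2<0$, simulations [9] and perturbation theory for slow solitons [10] show that an integer soliton, with equal notches in both components, tends to split. A rigorous existence theory is available for dark-bright solitons [11], where one background vanishes. We know of no exact existence range or uniqueness result for half-solitons at finite coupling.

In the present work we obtain both. Let $0<|\alpha_2|<\alpha_1$, and let $c>0$ be the flow velocity normal to the soliton, in units of the speed of density sound. Define

$$
\kappa=\frac{\alpha_1-\alpha_2}{\alpha_1+\alpha_2},\qquad
c_*^2=\begin{cases}\dfrac{3+\sqrt{9+16\kappa}}{8\kappa},&\alpha_2<0\quad(\kappa>1),\\[2mm] \kappa,&\alpha_2>0\quad(\kappa<1).\end{cases}
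\tag{1}
$$

We prove three statements.

**(A)** A half-soliton exists if and only if $c<c_*$. It is unique up to translation, constant phases and exchange of the components.

**(B)** For $\alpha_2<0$, the only other soliton is the integer one, which exists for $c<1$. The half-soliton merges with it as $c\to c_*$.

**(C)** For $\alpha_2<0$, the integer soliton has an exponentially growing one-dimensional spin mode if $c<c_*$. For $c_*<c<1$ its linear one-dimensional spin perturbations stay bounded.

For $\alpha_2>0$, $c_*$ is the speed of spin sound, as in the limit of Ref. [8]. For $\alpha_2<0$ it lies below both sound speeds.

The paper is organized as follows. First, we derive exact equations for the 1D profile and establish its shape. Second, we prove uniqueness, find the critical velocity and construct the solution. Third, we treat the splitting of the integer soliton and apply the results to oblique solitons in a polariton flow.

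*The 1D half-soliton.* We set $\hbar$, the mass, the background density of each component and the speed of density sound to one. We write the densities as

$$
n_\pm=\rho_\pm^2=1-\eta_\pm,\qquad \eta_\pm=S\pm D .
$$

Thus $S$ is the mean depletion and $D$ measures the circular polarization. With the chemical potential removed, the spinor Gross-Pitaevskii equation is

$$
i\partial_t\Psi_\pm=-\tfrac12\Delta\Psi_\pm-(S\pm\kappa D)\Psi_\pm .
\tag{2}
$$

Consider a stationary state $\Psi_\pm=\rho_\pm(x)e^{i\theta_\pm(x)-ic^2t/2}$ in which both components have velocity $c$ at infinity. Current conservation gives $n_\pm\theta_\pm'=c$, so the densities never vanish and they determine the phases. The amplitudes obey

$$
\rho_\pm''=\frac{c^2}{\rho_\pm^3}+W_\pm\rho_\pm=\frac{\partial U}{\partial\rho_\pm},
\tag{3}
$$

where

$$
W_\pm=-c^2-2(S\pm\kappa D),\qquad U=S^2+\kappa D^2-\frac{c^2}{2}\sum_\pm\frac{\eta_\pm^2}{n_\pm}.
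$$

A *soliton* is a nonconstant solution of Eq. (3) with $\rho_\pm\to1$ exponentially as $|x|\to\infty$. A *half-soliton* is a soliton whose polarization $D$ never vanishes. By exchanging the components we may take $D>0$.

Every solution leaving the background at $x=-\infty$ satisfies $\frac12\sum\rho_\pm'^2=U$. At the background, the Hessian $U''$ has eigenvalues $4a$ and $4b$ in the directions of $S$ and $D$, where

$$
a=1-c^2,\qquad b=\kappa-c^2 .
$$

Denoting partial derivatives by subscripts, we also have

$$
U_{+-}=2(1-\kappa)\rho_+\rho_-,\qquad U_{--}-U_{++}=(4+8\kappa)D+3c^2\,(n_+^{-2}-n_-^{-2}).
\tag{4}
$$

Equation (3) has the Ermakov-Pinney form, and so implies the classical identity $n_\pm'''=4W_\pm n_\pm'+2W_\pm'n_\pm$. We take the sum and the difference of these two identities, and integrate the sum from $-\infty$:

$$
S''=4aS-6S^2-6\kappa D^2,
\tag{5}
$$

$$
D'''=[4b-(8+4\kappa)S]\,D'-(4+8\kappa)\,S'D .
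\tag{6}
$$

These equations are exact, and the second is linear in $D$. For $D\equiv0$ the only soliton is the integer one, $S=a\,\mathrm{sech}^2(\sqrt a\,x)$ with $a>0$.

Let us first dispose of the cases in which $a$ or $b$ is not positive. A soliton lies on the strong unstable manifold of the background. If $a,b\le0$, this manifold is a point. If $b\le0<a$, it is a curve in the invariant subspace $D\equiv0$, which gives only the integer soliton.

If $a\le0<b$, it is a curve on which, up to translation and exchange, $D\simeq e^{2\sqrt b x}$ and $S\simeq-6\kappa D^2/(16b-4a)$. Hence $D$, $D'$, $D''$, $-S$ and $y=-S'$ are positive near $-\infty$. While this holds, Eq. (6) gives $D'''>0$, so only $y$ could be the first to vanish. By Eq. (5), $y''+ky=f$, where $k=12S-4a$ decreases and $f=12\kappa DD'$ increases. Therefore

$$
\left(\tfrac12y'^2+\tfrac12ky^2-fy\right)'=\tfrac12k'y^2-f'y<0 .
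$$

The bracket starts from zero and is thus negative, which forbids $y=0$. So $D$ grows forever and there is no soliton.

From now on $a,b>0$. Equation (5) then gives $S>0$ for every soliton, because $-\partial_x^2+4a$ has a positive Green function.

*Shape of the half-soliton.* In this section we consider any soliton if $\kappa>1$, and any half-soliton if $\kappa<1$. We first choose orthonormal coordinates $w=(w_1,w_2)$, centered on the background, in which $w_1,w_2>0$ and $U_{12}<0$.

For $\kappa<1$ we take $w_1=(2-\rho_+-\rho_-)/\sqrt2$ and $w_2=(\rho_--\rho_+)/\sqrt2$. They are positive because $S,D>0$, and $U_{12}=-(U_{--}-U_{++})/2<0$.

For $\kappa>1$ we take $w_{1,2}=1-\rho_\pm$, so that $U_{12}=U_{+-}<0$. To see that $w_j>0$, suppose that the largest value of either density is $n\ge1$, attained for instance by $n_-$. At that point $D\ge0$ and

$$
0\ge\rho_-''/\rho_-\ge2a(n-1)+2(\kappa-1)D .
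$$

This forces $n_\pm=1$. Then $U=0$ and $\rho_\pm'=0$, so the solution is constant, a contradiction.

In both cases $U_{12}<0$ throughout the region $\{w_j>0,\ \rho_\pm>0\}$, which is convex and closed under componentwise minima. We can therefore use the method of moving planes [12]. On $x>\lambda$, let $w^\lambda(x)=w(2\lambda-x)$ and $\zeta_j=\max(w_j-w_j^\lambda,0)$. Where $\zeta_j>0$, the sign of $U_{12}$ gives $\zeta_j''\ge U_j(w)-U_j(w-\zeta)$. Hence

$$
\int_\lambda^\infty\Big(|\zeta'|^2+\zeta\cdot[\nabla U(w)-\nabla U(w-\zeta)]\Big)dx\le0 .
$$

Outside a fixed compact interval $I$, $w$ is small and the second term is at least a positive constant times $|\zeta|^2$. Inside $I$ it is at least $-C|\zeta|^2$. Since $\|\zeta\|_\infty\le\|\zeta\|_{H^1}$, it follows that $\zeta\equiv0$ whenever $I\cap\{\zeta\ne0\}$ has sufficiently small measure.

Thus $w^\lambda\ge w$ for large $\lambda$. Decrease $\lambda$ as far as this inequality persists. The limit $\lambda_0$ is finite because $w(-\infty)=0$. By the strong maximum principle, $w^{\lambda_0}-w$ is either zero or positive in both components. In the second case the small-measure criterion would let us decrease $\lambda$ further. So the soliton is even about $\lambda_0$, which we take as the origin, and is monotone on each side. The strong maximum principle for $w'$ then gives $w_j'>0$ on $x<0$.

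The second variation of the action $\int(\frac12|w'|^2+U)\,dx$ is consequently nonnegative on the half-line. Indeed, writing $\xi_j=w_j'f_j$ and using $w'''=U''w'$,

$$
Q(\xi)=\int_{-\infty}^0\!\big(|\xi'|^2+\xi\cdot U''\xi\big)dx=\int_{-\infty}^0\!\Big(\sum_jw_j'^2f_j'^2+|U_{12}|\,w_1'w_2'(f_1-f_2)^2\Big)dx\ge0 .
\tag{7}
$$

This holds for compactly supported $\xi$. By density, $Q\ge0$ on $H_0^1(-\infty,0)$.

For $\kappa>1$, this shows that every soliton with $D\not\equiv0$ is a half-soliton. Put $N=1-S$ and $m=D/N=\sin\vartheta$, with $|\vartheta|<\pi/2$. The part of the action density that depends on $\vartheta$ is

$$
\tfrac14N\vartheta'^2+\kappa N^2\sin^2\vartheta-\frac{c^2}{N\cos^2\vartheta}.
$$

As $|\vartheta|$ grows, $\sin(2\vartheta)/\vartheta$ decreases and $\sin\vartheta/(\vartheta\cos^3\vartheta)$ increases, so $U_\vartheta/\vartheta$ strictly decreases. Suppose that $D(x_0)=0$ with $x_0\le0$, and vary $\vartheta\to(1+\epsilon)\vartheta$ on $x<x_0$. Using $(N\vartheta')'=2U_\vartheta$, we find the second variation

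$$
\int_{-\infty}^{x_0}\vartheta^3\,\partial_\vartheta(U_\vartheta/\vartheta)\,dx<0,
$$

which contradicts Eq. (7).

For $\kappa<1$, Eq. (7) shows that the second component carries a bump. On $x<0$ we have $\rho_+'<0$ and $U_{+-}>0$, and $Q(\rho_+',\rho_-')=0$. Replacing $\rho_-'$ by $|\rho_-'|$ would make $Q$ negative unless $\rho_-'\ge0$.

To treat both signs together, define

$$
y_+=-\rho_+',\quad y_-=\operatorname{sgn}(1-\kappa)\,\rho_-',\qquad (u,v)=\begin{cases}(S,D),&\kappa>1,\\(D,S),&\kappa<1.\end{cases}
$$

Then

$$
u'\pm v'=2\rho_\pm y_\pm,\qquad y_\pm''=U_{\pm\pm}\,y_\pm-|U_{+-}|\,y_\mp .
\tag{8}
$$

We know that $y_+>0$ and $y_-\ge0$ on $x<0$. At a zero of $y_-$, Eq. (8) would give $y_-''<0$, so in fact $y_->0$. Hence $u'>0$, and the slope $r=v'/u'$ satisfies $|r|<1$. A half-soliton therefore traces a graph $v=h(u)>0$ with $h(0)=0$.

The key property is that *this graph is strictly convex*. Let $K=u'v''-v'u''=u'^2r'$, and let $\beta>\gamma$ be the numbers $3\kappa$ and $1+2\kappa$ in decreasing order. Equations (5) and (6) give

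$$
K'=4Du'^2G,\qquad G=(\beta-\gamma)\frac rm+\beta r^2-\gamma ,
\tag{9}
$$

with $0<m<1$ and $K(-\infty)=K(0)=0$.

Suppose that $K\le0$ somewhere on $x<0$. Then $K$ has an interior minimum at which $r'\le0$, $G=0$ and $G'\ge0$. For $r\le0$ we have $G\le(r+1)(\beta r-\gamma)<0$, so $r>0$ at this point. Then $S'$, $D'$ and $m'$ are positive, and

$$
G'=\Big(\frac{\beta-\gamma}{m}+2\beta r\Big)r'-(\beta-\gamma)\frac{rm'}{m^2}<0,
$$

a contradiction. Hence $K>0$ and $h$ is strictly convex. In particular $r>h/u>0$.

Since $K(0)=0$, there are points arbitrarily close to $x=0$ where $G<0$. For $r>0$ we have $G>(r+1)(\beta r-\gamma)$, so $r<\gamma/\beta$ at these points. As $r$ increases, this bound holds on all of $x<0$. With a dot for $d/du$,

$$
\ddot h>0,\qquad 0<h/u<\dot h<\gamma/\beta .
\tag{10}
$$

*Uniqueness.* We need the tails. Let $k_1<k_2$ be $2\sqrt a$ and $2\sqrt b$ in increasing order. They correspond to the directions $e_1$ and $e_2$ of $u$ and $v$. The difference $d$ of two distinct solutions leaving the background obeys $d''=[\operatorname{diag}(k_1^2,k_2^2)+O(e^{k_1x})]\,d$.

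By Levinson's theorem [13], this system has a basis of solutions $e^{\pm k_jx}(e_j+o(1))$ as $x\to-\infty$, with the corresponding asymptotics for their derivatives. So $d=Ce^{k_jx}(e_j+o(1))$, with $C\ne0$ and $j=1$ or $2$.

Comparing a half-soliton with the background and using $0<v<u$, we can translate it so that $u\sim e^{k_1x}$. Two distinct half-solitons normalized in this way differ by $o(e^{k_2x})$ in $u$ and by $(C+o(1))e^{k_2x}$ in $v$. Their slopes are bounded, so their graphs are strictly ordered near $u=0$. For $\kappa>1$, comparing a half-soliton with its image under exchange also shows that $v$ and $v'$ are of exact order $e^{k_2x}$. We now return the center to $x=0$.

Let $P(u)=u'^2$. Integrating Eq. (6) once, we can write Eqs. (5) and (6) as $v''=P\ddot h+\frac12\dot P\dot h=F[h]$, where

$$
\begin{aligned}
\kappa>1:\quad&\tfrac12\dot P=4au-6u^2-6\kappa h^2,\\
&F[h]=[4b-(8+4\kappa)u]\,h-4(\kappa-1)\textstyle\int_0^uh;\\[1mm]
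\kappa<1:\quad&\tfrac12\dot P=4bu-(4+8\kappa)uh-4(1-\kappa)\textstyle\int_0^uh,\\
&F[h]=4ah-6h^2-6\kappa u^2 .
\end{aligned}
\tag{11}
$$

We compare $h$ with a positive increasing function $g(u)$. Define, as functions of $x$,

$$
\omega=h/g,\qquad \Omega=g^2\omega'=g\,v'-v\,\dot g\,u',\qquad R=F[g]-P\ddot g-\tfrac12\dot P\dot g .
$$

Then $\Omega'=hR+gF[h]-hF[g]$. With $H=\int_0^ug$, this becomes

$$
\Omega'=hR+4(\kappa-1)\,g\int_{-\infty}^x\omega'H\,dx_1\qquad(\kappa>1),
\tag{12}
$$

$$
\Omega'=hR+6(h-g)(\kappa u^2-gh)\qquad(\kappa<1).
\tag{13}
$$

In all applications $\Omega(-\infty)=0$.

Equation (12) yields a *sign rule*. Suppose that $v$, $g(u(x))$ and their $x$-derivatives are of exact order $e^{k_2x}$ at $-\infty$. If $R$ has a strict sign on $(-\infty,x_0)$, then $\Omega'$ has the same sign there.

To prove it, integrate Eq. (12) and divide by $g^2$. This gives a Volterra equation for the bounded function $\omega'$, with a positive kernel and a source of the sign of $R$. Since $H\le ug$, the integral operator has norm $O(e^{k_1X})$ on $L^\infty(-\infty,X)$. For $X$ sufficiently negative, the Neumann series shows that $\omega'$ has the sign of $R$ on $(-\infty,X)$. By Eq. (12), $|\Omega|$ then keeps increasing up to $x_0$.

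Now let $h$ and $g$ be the graphs of two distinct half-solitons with the same $c$, labeled so that $h>g$ near $u=0$. Let $P_g$ be the function $P$ of the second one. Then

$$
R=(P_g-P)\,\ddot g+\tfrac12(\dot P_g-\dot P)\,\dot g .
$$

As long as $h>g$, Eq. (11) gives $\dot P_g>\dot P$ and hence $P_g>P$. So $R>0$ by Eq. (10). For $\kappa>1$ the sign rule gives $\Omega'>0$. For $\kappa<1$ we have

$$
R\ge(4+8\kappa)(h-g)\,u\dot g\ge(4+8\kappa)(h-g)\,g,
$$

and Eq. (13) gives

$$
\Omega'\ge(h-g)\,[6\kappa u^2+(8\kappa-2)gh]>0,
$$

because $gh<(\gamma/\beta)u^2<3\kappa u^2$.

In both cases $h/g$ increases. The inequality $h>g$ therefore persists up to the smaller of the two peak values of $u$. There $P<P_g$ and one of the two vanishes, so this is the peak of the solution $h$. At its center $u'=v'=0$, so $\Omega(0)=0$. This contradicts $\Omega'>0$ and proves uniqueness.

*The critical velocity.* Let $\kappa>1$. We now choose $g=u^q$ with $q=\sqrt{b/a}>1$. Let $P_0=4au^2-4u^3$ be the function $P$ of the integer soliton. Substitution in Eq. (11) gives

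$$
R=\mu\,u^{q+1}+(P_0-P)\,\ddot g+\tfrac12(\dot P_0-\dot P)\,\dot g ,
\tag{14}
$$

with

$$
\mu=4q^2+2q-8-4\kappa-\frac{4(\kappa-1)}{q+1}=\frac{2(q+2)(2q^2-q-1-2\kappa)}{q+1}.
$$

Using $\kappa=q^2-c^2(q^2-1)$, we can also write $\mu=2(q+2)\,[2c^2(q-1)-1]$. Since $q$ increases with $c$, the last bracket increases from $-1$ to $+\infty$ on $0<c<1$. It vanishes when

$$
q=p\equiv\frac{1+\sqrt{9+16\kappa}}4,\qquad c^2=\frac1{2(p-1)}=c_*^2 .
\tag{15}
$$

Thus $\mu$ has the sign of $c-c_*$.

For a half-soliton, $\dot P_0>\dot P$ and $P_0>P$. If $c\ge c_*$, Eq. (14) gives $R>0$, and the sign rule contradicts $\Omega(0)=0$. So there is no half-soliton for $c\ge c_*$.

The same calculation controls small polarization perturbations $\delta\rho_\pm=\mp Y$ of the integer soliton $\rho_\pm=\rho$. They obey $LY=0$, where

$$
L=L_0+4(\kappa-1)\rho^2,\qquad L_0=-\partial_x^2+U_{++}+U_{+-}.
$$

Equation (7) gives $L_0\ge0$, hence $L>0$, on $H_0^1(-\infty,0)$. The solution $Y\sim e^{k_2x}$ therefore has no zero on $x\le0$. The function $v=2\rho Y$ solves Eq. (6), so the sign rule applies with $P=P_0$ and $R=\mu u^{q+1}$. Since $\Omega(0)=2g\rho Y'(0)$, we obtain

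$$
\operatorname{sgn}Y'(0)=\operatorname{sgn}(c-c_*).
\tag{16}
$$

At $c=c_*$ the Volterra equation has no source, so $\omega$ is constant. The critical mode is exactly $D\propto\mathrm{sech}^{2p}(\sqrt a\,x)$.

*Existence.* We shoot from $x=-\infty$. The local unstable manifold of the background is two-dimensional, and $(y_+,y_-)$ are coordinates on it. Fix a small $\delta>0$ and start on the open segment $y_++y_-=\delta$, $y_\pm>0$. There $u\simeq\delta/k_1>0$.

One of $y_\pm$ must reach zero at a finite $x$. Suppose otherwise. Then both amplitudes are monotone, and the only one that could be unbounded is $\rho_-$, for $\kappa<1$. In that event $W_+\simeq(1-\kappa)\rho_-^2$, and minimizing the right side of Eq. (3) over $\rho_+$ gives $\rho_+''\ge C\rho_-^{3/2}$. Also $\rho_-'\le\sqrt{2U}\le C'\rho_-^2$. Hence $d\rho_+'/d\rho_-\ge C''\rho_-^{-1/2}$, and $\rho_+'$ would become positive.

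The amplitudes are therefore bounded, and $U\ge0$ keeps them away from zero. They converge to a point with $U=0$, $\nabla U=0$ and $u>0$. At that point Eq. (5) gives $S>0$, while

$$
0=\sum_\pm\eta_\pm\frac{\partial U}{\partial\eta_\pm}-2U=-\frac{c^2}2\sum_\pm\frac{\eta_\pm^3}{(1-\eta_\pm)^2}.
$$

The last sum is positive whenever $\eta_++\eta_->0$, a contradiction.

Call a starting point of type $+$ if $y_+$ vanishes strictly first, and of type $-$ if $y_-$ does. By Eq. (8) such a first zero is simple, so both types are open sets. At the end of the segment where $y_\pm=0$, we have $y_\pm'=(k_1-k_2)\delta/2+O(\delta^2)<0$. Points near that end are thus of type $\pm$.

Between two points of opposite types lies a point of neither type. On its trajectory $\rho_+'$ and $\rho_-'$ vanish simultaneously, and reflection about that position produces a soliton.

For $\kappa<1$, the two ends of the segment supply such a soliton for every $c<\sqrt\kappa$. Its polarization $D=u$ is positive on the segment and increases up to the center. It is also positive earlier, because $D=0$ is an invariant curve of the local manifold. This is a half-soliton.

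For $\kappa>1$, the midpoint of the segment lies on the integer soliton. Moving slightly toward the end $y_-=0$ gives

$$
y_\pm=-\rho'\pm\epsilon Y'+O(\epsilon^2),\qquad\epsilon>0 .
$$

Both functions first vanish near the center $x=0$. If $c<c_*$, Eq. (16) gives $y_+<y_-$ there, so these points are of type $+$. A soliton therefore lies strictly between the midpoint and the end $y_-=0$. It has $D\not\equiv0$, so it is a half-soliton. This completes the proof of (A), and of the classification in (B).

At $c=c_*$ no half-soliton exists, so this whole open half-segment is of type $-$. Each of its points keeps its type under a small change of $c$. The starting point of the half-soliton therefore tends to the midpoint as $c\to c_*$, which proves the merging in (B).

*Splitting of the integer soliton.* Let $\kappa>1$. Consider one-dimensional spin perturbations $\delta n_\pm=\pm2\rho\xi$ and $\delta\theta_\pm'=\pm\phi$, with $Z=(2\rho\xi,\phi)\in H^1\times L^2$. Up to a constant, the hydrodynamic form of Eq. (2) has the Hamiltonian density

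$$
\sum_\pm\left[\tfrac12\rho_\pm'^2+\tfrac12n_\pm(\theta_\pm'-c/n_\pm)^2\right]+U .
$$

Its linearization is $\partial_tZ=J\mathcal LZ$, where

$$
J=-\begin{pmatrix}0&\partial_x\\ \partial_x&0\end{pmatrix},\qquad
\langle\mathcal LZ,Z\rangle=\langle L\xi,\xi\rangle+\int\rho^2\Big(\phi+\frac{2c\xi}{\rho^3}\Big)^2dx .
\tag{17}
$$

The essential spectrum of $L$ is $[4b,\infty)$. Since $L>0$ under the single constraint $\xi(0)=0$, it has at most one nonpositive eigenvalue. For even $\xi$, integration by parts gives

$$
\tfrac12\langle L\xi,\xi\rangle=\int_{-\infty}^0Y^2\big[(\xi/Y)'\big]^2dx+\frac{Y'(0)}{Y(0)}\,\xi(0)^2 .
$$

For $c>c_*$, Eq. (16) shows that $L$ is positive. The conserved form (17) is then coercive, and the perturbations stay bounded. For $c<c_*$, the choice $\xi=Y(-|x|)$ shows that $L$, and hence $\mathcal L$, has exactly one negative direction and no kernel.

We apply the index theorem of Lin and Zeng [14]. It holds for an anti-self-dual $J$ and a bounded symmetric form $\mathcal L$ that is coercive on a complement of its finite-dimensional negative and null spaces. It states that the number of negative directions of $\mathcal L$ equals

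$$
k_r+2k_c+2k_i^{\le0}+k_0^{\le0}.
$$

Here $k_r$ counts the positive eigenvalues of $J\mathcal L$, and $k_c$ and $k_i^{\le0}$ are nonnegative integers attached to nonreal eigenvalues. The last term counts nonpositive directions in the generalized kernel of $J\mathcal L$, modulo $\ker\mathcal L$.

In our case $J$ and $\mathcal L$ are injective, so $k_0^{\le0}=0$. Hence $k_r=1$, which proves (C).

*The oblique half-soliton in a polariton fluid.* Consider a straight soliton at an angle $0<\chi\le\pi/2$ to a uniform flow of Mach number $M$. Let $x$ be the coordinate across it and $z$ the coordinate along it. Its wave function is the 1D one multiplied by $e^{ikz-ik^2t/2}$, with $k=M\cos\chi$ and $c=M\sin\chi$. By (A), a stationary ODHS exists exactly when

$$
M\sin\chi<c_* ,
\tag{18}
$$

and there is then one of each circular polarization.

For the values $\alpha_2=-0.2\alpha_1$ and $M=1.8$ used in Ref. [3], we have $\kappa=3/2$ and

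$$
c_*^2=\frac{3+\sqrt{33}}{12},\qquad c_*\simeq0.854 .
$$

Half-solitons are confined to $\chi<28.3^\circ$, whereas the Mach angle is $33.7^\circ$. Between these angles only the integer soliton exists. The half-soliton disappears at the finite depth $1-c_*^2\simeq0.27$, by losing its polarization. A renormalized scalar profile misses this effect, since it can only disappear by losing its depth.

We also obtain exact information on the profile. Equation (10) bounds the response of the second component at every point, for either sign of $\alpha_2$:

$$
\frac{|\alpha_2|}{3\alpha_1-2\alpha_2}<\frac{|1-n_-|}{1-n_+}<1 .
$$

By convexity, this ratio is smallest at the center. It tends to one in the tails, however weak the coupling. For polaritons both tails decay as $\exp(-2\sqrt{1-c^2}\,|x|)$, like those of the integer soliton. Finally, Eq. (5) is a local relation between the total intensity and the circular polarization. Where losses are weak, it provides a quantitative test for the patterns discussed in Refs. [4,5].

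*Conclusions.* We have proved that oblique half-solitons exist, and are unique, exactly in the range (18), with no assumption of weak coupling or small amplitude. For attractive coupling, they and the integer soliton are the only straight oblique solitons, and the same critical angle marks the onset of the spin instability of the latter.

These results concern the conservative model (2) with equal background densities, without TE-TM splitting. We have not addressed the dynamical stability of the half-soliton itself, nor solitons whose polarization changes sign when $\alpha_2>0$.

**References**

[1] G. A. El, A. Gammal, and A. M. Kamchatnov, Phys. Rev. Lett. **97**, 180405 (2006).

[2] A. M. Kamchatnov and L. P. Pitaevskii, Phys. Rev. Lett. **100**, 160402 (2008).

[3] H. Flayac, D. D. Solnyshkov, and G. Malpuech, Phys. Rev. B **83**, 193305 (2011); arXiv:1103.4516.

[4] R. Hivet *et al.*, Nature Phys. **8**, 724 (2012); arXiv:1204.3564.

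[5] P. Cilibrizzi *et al.*, Phys. Rev. Lett. **113**, 103901 (2014); arXiv:1401.1128.

[6] P. G. Kevrekidis *et al.*, Eur. Phys. J. D **28**, 181 (2004); I. Danaila *et al.*, Phys. Rev. A **94**, 053617 (2016).

[7] A. M. Kamchatnov, Y. V. Kartashov, P.-É. Larré, and N. Pavloff, Phys. Rev. A **89**, 033618 (2014).

[8] C. Qu, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett. **116**, 160402 (2016).

[9] H. Flayac, D. Solnyshkov, and G. Malpuech, arXiv:1203.0885.

[10] I. Morera, A. Muñoz Mateo, A. Polls, and B. Juliá-Díaz, arXiv:1801.00309.

[11] S. López-Martínez, arXiv:2508.19216.

[12] B. Gidas, W.-M. Ni, and L. Nirenberg, Commun. Math. Phys. **68**, 209 (1979); for cooperative systems, J. Busca and B. Sirakov, J. Differential Equations **163**, 41 (2000).

[13] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955), Chap. 3, Sec. 8.

[14] Z. Lin and C. Zeng, *Instability, index theorem, and exponential trichotomy for linear Hamiltonian PDEs*, arXiv:1703.04016.
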